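# An arcsine bound for the Gibbs reference posterior: a short proof, and a correction, of Muré's ergodicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muré's main theorem on objective Bayesian Kriging concerns the pseudo-Gibbs sampler built from the conditional reference posteriors of a Matérn model. It states that this sampler has a unique invariant law and is uniformly ergodic. We replace the asymptotic analysis in its proof by one global inequality: each unnormalized conditional posterior is at most a constant times the rate of decrease of $\sum_{p<q}\arcsin\Sigma_{pq}$. For tensorized kernels this gives a short proof of the whole theorem, for every smoothness $\nu>0$. For geometrically anisotropic kernels it gives existence, uniqueness and geometric ergodicity. For these kernels the published claim of *uniform* ergodicity is false in dimension at least two. We disprove it and determine the true order of the burn-in time.

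## 1. Setting and results

### The model

Fix $\nu>0$ and design points $x^1,\dots,x^n\in\mathbb R^r$. The design is *coordinate-distinct*: $d_j^{pq}:=|x_j^p-x_j^q|>0$ for all $j$ and all $p\ne q$. Let $d_{\min}$ be the least of these numbers. The Matérn function is
$$K(t)=\frac{2^{1-\nu}}{\Gamma(\nu)}(2\sqrt\nu\,t)^\nu\,\mathcal K_\nu(2\sqrt\nu\,t),\qquad K(0)=1,$$
where $\mathcal K_\nu$ is the modified Bessel function of the second kind. For inverse correlation lengths $\mu$, the correlation matrix $\Sigma=\Sigma(\mu)$ is
$$\Sigma_{pq}=\prod_jK(d_j^{pq}\mu_j)\quad\text{(tensorized)},\qquad 
\Sigma_{pq}=K\Big(\big(\textstyle\sum_j(d_j^{pq}\mu_j)^2\big)^{1/2}\Big)\quad\text{(geometric)}.$$
The two kernels coincide if $r=1$.

Let $y\in\mathbb R^n$ be the data and write $\partial_i=\partial/\partial\mu_i$. On $X=(0,\infty)^r$, the integrated likelihood and the conditional reference priors are proportional to
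$$L=(\det\Sigma)^{-1/2}(y^\top\Sigma^{-1}y)^{-n/2},\qquad 
f_i=\Big(\operatorname{Tr}\big[(\Sigma^{-1}\partial_i\Sigma)^2\big]-\tfrac1n\big(\operatorname{Tr}[\Sigma^{-1}\partial_i\Sigma]\big)^2\Big)^{1/2}.$$
The conditional posterior $\pi_i(\cdot\mid\mu_{-i})$ is the probability density in $\mu_i$ proportional to $Lf_i$. The Markov kernel $P$ chooses $i$ uniformly and redraws $\mu_i$ from $\pi_i(\cdot\mid\mu_{-i})$.

If a law $\alpha$ on $X$ has $(r-1)$-dimensional marginals $\alpha_{-i}$, then $\alpha P=\frac1r\sum_i\pi_i\alpha_{-i}$. So a *Gibbs compromise* in the sense of [1] is exactly an invariant law of $P$.

Passing to correlation lengths $\theta_j=1/\mu_j$ multiplies $f_i$ by $|d\mu_i/d\theta_i|$. The $\theta$-chain is therefore the image of the $\mu$-chain, and it suffices to treat the latter.

### Previous results

The main theorem of [1] (Theorem 4.2; we use the arXiv numbering) reads as follows.

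> **Published statement.** Suppose one of the following holds:
> - $0<\nu<1$, $n>1$, and the kernel is tensorized;
> - $1<\nu<2$ and $n>r+2$;
> - $2<\nu<3$ and $n>r(r+1)/2+2r+3$.
>
> Then there is a hyperplane $\mathcal H\subset\mathbb R^n$ such that, for every $y\notin\mathcal H$, the kernel $P$ has a unique invariant law and is uniformly ergodic.

The only proof I know is that of [1, Appendix B], which uses about twenty auxiliary results. It treats large and small $\mu$ separately, expands $\Sigma$ in series for each kernel and each range of $\nu$, and joins the regimes by dominated convergence and compactness.

The sequel [2] states extensions to Universal Kriging, which are not examined here. For a single correlation parameter, posterior propriety is due to Berger, De Oliveira and Sansó [3] for rough kernels and to Muré [4] for smooth ones.

### What is proved here

Let $W\subset\mathbb R^n$ be the space of vectors $(Q(x^1),\dots,Q(x^n))$, where $Q$ is a polynomial of total degree at most $\lfloor\nu\rfloor$. Write $|\mu|=\max_j\mu_j$, $\log_+t=\max(0,\log t)$ and $\|\alpha-\alpha'\|_{TV}=\sup_A|\alpha(A)-\alpha'(A)|$.

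**Theorem.** *Let $\nu>0$ and $y\notin W$. For either kernel, the conditional posteriors are proper and $P$ has a unique invariant law $\pi_G$. There are constants $C<\infty$ and $\gamma<1$ such that the following hold for all $m\ge0$.*

**(a)** *For the tensorized kernel, and hence whenever $r=1$,*
$$\sup_{\mu\in X}\|P^m(\mu,\cdot)-\pi_G\|_{TV}\le C\gamma^m.$$

**(b)** *For the geometric kernel and every $\mu\in X$,*
$$\|P^m(\mu,\cdot)-\pi_G\|_{TV}\le C(1+\log_+|\mu|)\,\gamma^m.$$

**(c)** *For the geometric kernel with $r\ge2$,*
$$\sup_{\mu\in X}\|P^m(\mu,\cdot)-\pi_G\|_{TV}=1.$$
*From the starting point $(a,\dots,a)$, the number of steps needed to come within $1/4$ of $\pi_G$ is of exact order $\log\log a$ as $a\to\infty$.*

The space $W$ lies in a hyperplane as soon as $n>\binom{r+\lfloor\nu\rfloor}{r}$. In the three published ranges of $\nu$, this condition reads $n>1$, $n>r+1$ and $n>(r+1)(r+2)/2$. Each follows from the corresponding published hypothesis.

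The Theorem therefore gives every assertion of the published statement, under weaker hypotheses, with one exception. **Uniform ergodicity for the geometric kernel with $r\ge2$ is not proved, because it is false.** For any hyperplane $\mathcal H$ there is a vector $y\notin\mathcal H\cup W$, and (c) applies to it. A concrete counterexample is $r=2$, $\nu=3/2$ and $x^p=(p,p)$ for $1\le p\le5$. Section 5 locates the error in [1].

The simplification comes from Lemma 2, which bounds $Lf_i$ by an exact derivative on all of $X$. It makes any limiting analysis at $\mu=0$ unnecessary. Lemmas 1 and 2 treat both kernels and all $\nu$ at once.

Several ideas are kept from [1]: comparing $y^\top\Sigma^{-1}y$ with the least eigenvalue of $\Sigma$, treating the two largest eigenvalues separately, integrating $\partial_i\Sigma$ entrywise, and using Doeblin's condition. Lemma 1 extends Propositions B.18 and B.19 of [1], with a different proof. For the general role of polynomials in the spectra of flat kernel matrices, see [5]. No result of [1]–[5] is used below.

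### Conventions and standard tools

The letters $c,C$ denote positive constants depending only on $\nu$, the design and $y$. They may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices.

We use two classical facts about $K$. The first is the integral formula for $\mathcal K_\nu=\mathcal K_{-\nu}$ [6, 10.32.10], which says that
$$K(t)=\mathbb E\,e^{-\nu t^2/G},\qquad G\text{ having density } s^{\nu-1}e^{-s}/\Gamma(\nu)\text{ on }(0,\infty).\tag{1}$$
In particular $K$ decreases continuously from $1$ to $0$, and $K'$ is continuous and negative on $(0,\infty)$.

The second follows from $(z^\nu\mathcal K_\nu)'=-z^\nu\mathcal K_{\nu-1}$ and $\mathcal K_\kappa(z)\sim\sqrt{\pi/(2z)}\,e^{-z}$ as $z\to\infty$ [6, 10.29.4 and 10.25.3]:
$$-K'(t)/K(t)\longrightarrow2\sqrt\nu\qquad(t\to\infty).\tag{2}$$

We also use the Schur product theorem, Cauchy's eigenvalue interlacing, and the following general result.

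**Harris's theorem** [7, Section 1]. *Let $Q$ be a Markov kernel and $V\ge0$ a finite measurable function with $QV\le\beta V+C$ for some $\beta<1$. Suppose that on each sublevel set of $V$, all the measures $Q(\mu,\cdot)$ dominate a common nonzero measure. Then $Q$ has a unique invariant law $\pi$, and $\|Q^m(\mu,\cdot)-\pi\|_{TV}\le C'(1+V(\mu))\gamma^m$ for some $C'$ and some $\gamma<1$.*

The case $V=0$ is Doeblin's theorem. We apply the result to $Q=P^r$, and the conclusion then passes to $P$. Indeed, $\pi P$ is also $P^r$-invariant, so $\pi P=\pi$. Every $P$-invariant law is $P^r$-invariant, and $P$ does not increase total variation distance.

## 2. Two matrix inequalities

Assume from now on that $y\notin W$. This forces $n\ge2$. Let $\lambda=\lambda(\mu)$ be the least eigenvalue of $\Sigma$.

**Lemma 1.** *On $X$ we have $\lambda\ge c\min(1,|\mu|^{2\nu})$ and $y^\top\Sigma^{-1}y\ge c/\lambda$.*

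*Proof.* For $a\in[0,\infty)^r$, let $B(a)_{pq}=\exp\big(-\nu\sum_ja_j(d_j^{pq})^2\big)$. By (1),
$$\Sigma=\mathbb E\,B(\mu_1^2/G_1,\dots,\mu_r^2/G_r),\tag{3}$$
where each $G_j$ has the law of $G$. The $G_j$ are independent for the tensorized kernel and all equal for the geometric kernel. If $\omega$ has independent coordinates $\omega_j\sim\mathcal N(0,2\nu a_j)$, then for $v\in\mathbb R^n$,
$$v^\top B(a)v=\mathbb E\,|\hat v(\omega)|^2,\qquad \hat v(\omega):=\sum_pv_p\,e^{\mathrm i\,\omega\cdot x^p}.\tag{4}$$

*First inequality.* By (4), $B(a)\succeq0$. For a coordinate vector $e_j$ we even have $B(e_j)\succeq cI$, because exponentials with the distinct frequencies $x_j^1,\dots,x_j^n$ are linearly independent. If $a_j\ge1$, the Schur product theorem gives
$$B(a)-cI=(B(e_j)-cI)\circ B(a-e_j)\succeq0.$$
Choose $j$ with $\mu_j=|\mu|$. Then (3) gives $\lambda\ge c\Pr(G\le|\mu|^2)\ge c\min(1,|\mu|^{2\nu})$.

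*Second inequality.* Let $v\ne0$ be the orthogonal projection of $y$ onto $W^\perp$, and put $k=\lfloor\nu\rfloor+1$. Since $v\perp W$, all derivatives of $\hat v$ of order less than $k$ vanish at $0$. Thus $|\hat v(\omega)|\le C\min(1,\|\omega\|^k)$, and (4) gives
$$v^\top B(a)v\le C\min(1,|a|)^k\le C\sum_j\min(1,a_j)^k.$$
Insert this in (3). Since $0<\nu<k$,
$$v^\top\Sigma v\le C\int_0^\infty\min(1,|\mu|^2/s)^k\,s^{\nu-1}\,ds=C\Big(\frac1\nu+\frac1{k-\nu}\Big)|\mu|^{2\nu}.$$
Also $v^\top\Sigma v\le n\|v\|^2$. So $v^\top\Sigma v\le C\lambda$ by the first inequality. By Cauchy–Schwarz,
$$\|v\|^4=(v^\top y)^2\le(v^\top\Sigma v)(y^\top\Sigma^{-1}y)\le C\lambda\;y^\top\Sigma^{-1}y.\qquad\square$$

For $p\ne q$ we have $0<\Sigma_{pq}<1$ and $\partial_i\Sigma_{pq}<0$ on $X$.

**Lemma 2 (arcsine bound).** *On all of $X$,*
$$Lf_i\le-C\,\partial_i\sum_{p<q}\arcsin\Sigma_{pq}.\tag{5}$$
*Moreover, $Lf_i\asymp\sum_{p<q}|\partial_i\Sigma_{pq}|$ on $\{|\mu|\ge1\}$.*

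*Proof.* Put $D=\partial_i\Sigma$, $M=\Sigma^{-1/2}D\Sigma^{-1/2}$ and $\tau=\frac1n\operatorname{Tr}M$. Then $f_i=\|M-\tau I\|$. Since $D$ has zero diagonal,
$$f_i\le\|M\|\le\frac{\|D\|}\lambda\le\frac2\lambda\sum_{p<q}|D_{pq}|.$$

Fix $p<q$. The principal submatrix of $\Sigma$ on $\{p,q\}$ has eigenvalues $1\pm\Sigma_{pq}$. By interlacing, the two largest eigenvalues of $\Sigma$ have product at least $1-\Sigma_{pq}^2$. Hence $\det\Sigma\ge(1-\Sigma_{pq}^2)\lambda^{n-2}$, and Lemma 1 gives
$$L\le\frac{C\lambda^{n/2}}{\sqrt{\det\Sigma}}\le\frac{C\lambda}{\sqrt{1-\Sigma_{pq}^2}}.$$
Multiply the bound on $f_i$ by $L$, and in the term $|D_{pq}|$ use the bound on $L$ for that same pair. The factor $\lambda$ cancels:
$$Lf_i\le C\sum_{p<q}\frac{|D_{pq}|}{\sqrt{1-\Sigma_{pq}^2}}.$$
This is (5).

Now let $|\mu|\ge1$. Then $\Sigma_{pq}\le K(d_{\min})<1$, so $Lf_i\le C\sum_{p<q}|D_{pq}|$.

For the reverse inequality, $\operatorname{Tr}\Sigma=n$ gives $\det\Sigma\le1$ and $\Sigma\preceq nI$. Hence $L\ge(\lambda/\|y\|^2)^{n/2}\ge c$ by Lemma 1. The matrix
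$$N=D-\tau\Sigma=\Sigma^{1/2}(M-\tau I)\Sigma^{1/2}$$
satisfies $\|N\|\le nf_i$. Since $N_{pp}=-\tau$, we get $|D_{pq}|=|N_{pq}-N_{pp}\Sigma_{pq}|\le2nf_i$. Thus $Lf_i\ge c\sum_{p<q}|D_{pq}|$. $\square$

As a check, for $n=2$ and $y=(1,0)^\top$ a direct computation gives the identity $Lf_i=-\sqrt2\,\partial_i\arcsin\Sigma_{12}$.

## 3. Propriety and proof of (a)

Fix $i$ and $u=\mu_{-i}$. Regard everything as a function of $t=\mu_i$, and put
$$S(t)=\sum_{p<q}\Sigma_{pq}(t),\qquad t\ge0.$$
This function decreases to $0$. Integrate (5) and use $\arcsin s\le\pi s/2$. Together with the second part of Lemma 2, this gives, for either kernel,
$$\int_T^\infty Lf_i\,dt\le CS(T)\quad(T\ge0),\qquad\quad Lf_i\asymp|S'(t)|\quad\text{if }\max(t,|u|)\ge1.\tag{6}$$
(If $r=1$, read $|u|=0$.) The normalizing constant $Z=\int_0^\infty Lf_i\,dt$ therefore satisfies $cS(1)\le Z\le CS(0)$. So the conditional posterior is proper, and
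$$\pi_i(t\mid u)\ge c\,\frac{|S'(t)|}{S(0)}\qquad(t\ge1).\tag{7}$$

**Minorization.** Let $2\le R\le\infty$ and $\varepsilon>0$. Suppose that $\pi_i(t\mid u)\ge\varepsilon$ for all $i$, all $t\in[1,2]$ and all $|u|\le R$. Consider the event that the chain updates coordinates $1,\dots,r$ in this order, each new value falling in $[1,2]$. It shows that
$$P^r(\mu,\cdot)\ge(\varepsilon/r)^r\,\mathrm{Leb}|_{[1,2]^r}\qquad\text{whenever }|\mu|\le R.\tag{8}$$

**The tensorized kernel.** Here $\Sigma_{pq}(t)=K(d_i^{pq}t)\,\Sigma_{pq}(0)$. So for $t\in[1,2]$ and every $u$,
$$|S'(t)|=\sum_{p<q}d_i^{pq}\,|K'(d_i^{pq}t)|\,\Sigma_{pq}(0)\ge cS(0).$$
By (7), the bound (8) holds with $R=\infty$. Doeblin's theorem gives existence, uniqueness and (a). $\square$

## 4. Proof of (b) and (c)

Consider the geometric kernel. The case $r=1$ is covered by (a), so let $r\ge2$. We keep the notation of Section 3.

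Write $\Sigma_{pq}(t)=K(h(t))$, where $h^2=\sum_j(d_j^{pq}\mu_j)^2$. Then $h\asymp|\mu|=\max(t,|u|)$ and $h'(t)=(d_i^{pq})^2\,t/h$. If $|\mu|\ge1$, then $h\ge d_{\min}$, so $|K'(h)|\asymp K(h)$ by (2). The chain rule, summed over pairs, gives
$$\frac{|S'(t)|}{S(t)}\asymp\frac{t}{\max(t,|u|)}\qquad\text{if }\max(t,|u|)\ge1.\tag{9}$$
Both parts follow from (6) and (9).

### Existence, uniqueness and (b)

*Minorization on bounded sets.* Let $2\le R<\infty$, $|u|\le R$ and $t\in[1,2]$. Then $S(t)\ge K(CR)$ and $S(0)\le n^2$. By (7) and (9), $\pi_i(t\mid u)\ge cK(CR)/R>0$. So (8) holds for every finite $R\ge2$, with $\varepsilon$ depending on $R$.

*Drift.* Let $b=\max(1,|u|)$ and let $\xi$ have density $\pi_i(\cdot\mid u)$. By (9), $-(\log S)'(t)\ge c/\sqrt b$ for $t\ge\sqrt b$. Hence, by (6), for $s\ge1$,
$$\Pr(\xi>s\sqrt b)\le C\,\frac{S(s\sqrt b)}{S(1)}\le C\,\frac{S(s\sqrt b)}{S(\sqrt b)}\le Ce^{-c(s-1)}.$$
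Since $\log_+\xi\le\frac12\log b+\log_+(\xi/\sqrt b)$, Minkowski's inequality gives
$$\mathbb E(\log_+\xi)^r\le\big(\tfrac12\log b+C\big)^r.$$
Let $V(\mu)=\sum_j(\log_+\mu_j)^r$, so that $\log b\le V^{1/r}$. Averaging over the updated coordinate, we obtain
$$PV\le\big(1-\tfrac1r\big)V+\big(\tfrac12V^{1/r}+C\big)^r.$$
As $2^{-r}<1/r$, this implies $PV\le\beta V+C$ for some $\beta\in(0,1)$, and so $P^rV\le\beta^rV+C$.

The sublevel sets of $V$ are bounded, so Harris's theorem applies. It gives a unique invariant law $\pi_G$ and
$$\|P^m(\mu,\cdot)-\pi_G\|_{TV}\le C(1+V(\mu))\gamma^m.$$
The left side is at most $1$, hence at most its own $r$-th root. Taking $r$-th roots and using $V\le r(\log_+|\mu|)^r$ gives (b). $\square$

### Proof of (c)

Let $|u|\ge1$. Now $Lf_i\asymp|S'(t)|$ for all $t>0$, so $Z\asymp S(0)$. By (9),
$$\pi_i(t\mid u)\le C\,\frac{|S'(t)|}{S(0)}\le\frac{Ct}{|u|}\qquad(t>0).\tag{10}$$

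Put $X_R=[R,\infty)^r$ for $R\ge2$. If $\mu\in X_{R^3}$, then $|\mu_{-i}|\ge R^3$ for every $i$, because $r\ge2$. By (10), the updated coordinate falls below $R$ with probability at most $CR^2/R^3$. Thus $P(\mu,X_R)\ge1-C/R$.

Apply this $m$ times. For $\mu\in X_{R^{3^m}}$,
$$P^m(\mu,X_R)\ge1-C\sum_{j\ge0}R^{-3^j}\ge1-\frac{2C}R,$$
and therefore
$$\|P^m(\mu,\cdot)-\pi_G\|_{TV}\ge1-\frac{2C}R-\pi_G(X_R).\tag{11}$$
The right side tends to $1$ as $R\to\infty$. This proves the first claim of (c).

For the second claim, fix $R$ so that the right side of (11) exceeds $1/4$. From $(a,\dots,a)$, the distance to $\pi_G$ then exceeds $1/4$ as long as $R^{3^m}\le a$. So at least $c\log\log a$ steps are needed for large $a$. By (b), $C\log\log a$ steps suffice. $\square$

## 5. Two remarks

**The error in the published proof.** Proposition B.13 of [1] asserts that Matérn functions with $\nu>1$ have "property (P1)": $|K'(t)|\ge M_1tK(t)$ for some $M_1>0$ and all large $t$. This contradicts (2). For example, if $\nu=3/2$, then
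$$K(t)=(1+\sqrt6\,t)e^{-\sqrt6\,t},\qquad \frac{|K'(t)|}{K(t)}=\frac{6t}{1+\sqrt6\,t}<\sqrt6.$$

The slip originates in the derivative formula of Lemma B.2. There, $\mathcal K_{\nu-1}(2\sqrt\nu\,t)$ is rewritten using the Matérn function of smoothness $\nu-1$, whose Bessel argument is $2\sqrt{\nu-1}\,t$ instead.

Property (P1) is then used to obtain the key bound $\inf_u\pi_i(t\mid u)>0$ (Lemma B.23). By (10), this infimum is $0$ for every $t$ when the kernel is geometric and $r\ge2$. The statistical use of $\pi_G$ in [1] remains valid: by (b), the sampler converges geometrically from every starting point.

**The law $\pi_G$ is the optimal compromise.** For completeness we include this consequence of uniqueness [1, Theorem 2.10]. The argument is essentially Muré's. It works for any conditionals $\pi_i$ whose kernel $P$ has a unique invariant law.

A *compromise* is a law $\alpha$ such that $\pi_i\alpha_{-i}\ll\alpha$ and $(\alpha P)_{-i}=\alpha_{-i}$ for all $i$. Its cost relative to a dominating $\sigma$-finite measure $\rho$ is
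$$\mathcal E(\alpha)=\sum_i\int\Big(\frac{d(\pi_i\alpha_{-i})}{d\rho}-\frac{d\alpha}{d\rho}\Big)^2d\rho.$$

Since $\alpha P$ depends only on the marginals $\alpha_{-i}$, a compromise satisfies $(\alpha P)P=\alpha P$. So $\alpha P=\pi_G$. It follows that $\pi_G\ll\alpha$, and that the measures $\pi_i\alpha_{-i}=\pi_i(\pi_G)_{-i}$ are the same for all compromises. Their mean is $\pi_G$, which is itself a compromise. Expanding the squares about this mean gives
$$\mathcal E(\alpha)=\mathcal E(\pi_G)+r\int\Big(\frac{d\alpha}{d\rho}-\frac{d\pi_G}{d\rho}\Big)^2d\rho.$$
Hence $\pi_G$ minimizes $\mathcal E$. It is the only minimizer when the minimum is finite, as [1] tacitly assumes.

## References

1. J. Muré, Optimal compromise between incompatible conditional probability distributions, with application to Objective Bayesian Kriging, *ESAIM: Probab. Stat.* 23 (2019), 271–309. arXiv:1703.07233.
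2. J. Muré, A comprehensive Bayesian treatment of the Universal Kriging model with Matérn correlation kernels, arXiv:1801.01007.
3. J. O. Berger, V. De Oliveira and B. Sansó, Objective Bayesian analysis of spatially correlated data, *J. Amer. Statist. Assoc.* 96 (2001), 1361–1374.
4. J. Muré, Propriety of the reference posterior distribution in Gaussian process modeling, *Ann. Statist.* 49 (2021), 2356–2377. arXiv:1805.08992.
5. S. Barthelmé and K. Usevich, Spectral properties of kernel matrices in the flat limit, *SIAM J. Matrix Anal. Appl.* 42 (2021), 17–57. arXiv:1910.14067.
6. *NIST Digital Library of Mathematical Functions*, Chapter 10.
7. M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in *Seminar on Stochastic Analysis, Random Fields and Applications VI*, Birkhäuser, 2011, 109–117. arXiv:0810.2777.
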